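\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\scrH}{\mathscr H}
\newcommand{\atom}{\mathrm{atom}}
\newcommand{\diff}{\mathrm{diff}}
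\newcommand{\ap}{\mathrm{ap}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Pythagorean representations of subgroups]{Pythagorean representations of the subgroups of R.~Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena proved that a Pythagorean representation of one of Thompson's groups $F,T,V$, built from a finite-dimensional module, splits into monomial representations induced from parabolic subgroups and an Ind-mixing representation. We prove this for every finitely generated subgroup of $T$, with a stronger conclusion: the second part is a finite sum of irreducible representations, none of which embeds in a representation induced from a finite-dimensional one. The same holds for every finitely generated subgroup of $V$ and almost every module of each dimension $d\geq2$. It fails for a two-generated subgroup of $V$ and a module of dimension one. For arbitrary subgroups of $F$, and for $T$ and $V$, we obtain a decomposition with no restriction on the dimension. We also classify the atomic representations of $F,T,V$ in all dimensions.
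\end{abstract}

\maketitle

\section*{Introduction}

Thompson's groups $F\subset T\subset V$ act on the Cantor space $\cC$ of infinite binary sequences, or \emph{rays}, by replacing finite prefixes \cite{CFP}. Jones found a way of turning elementary data into actions of these groups \cite{Jones}. In the case studied by Brothier and Jones \cite{BJ} the datum is a \emph{Pythagorean module} (P-module) $m=(A,B,\fH)$: two operators on a Hilbert space $\fH$ with
\[A^*A+B^*B=1.\]
It produces a representation of the Cuntz algebra on a larger space $\scrH$, and hence a unitary representation $\sigma$ of $V$, called a \emph{P-representation}.

Brothier and Wijesena described the structure of $\sigma|_X$ when $X=F,T,V$ and $\fH$ is finite-dimensional \cite[Theorems A and B]{BW26}. It is the sum of an atomic and a diffuse part. The atomic part is a finite sum of monomial representations $\Ind_{X_p}^X\chi^p_\varphi$. Here $p$ is an eventually periodic ray, $X_p$ is its stabiliser (a \emph{parabolic} subgroup), $|\varphi|=1$, and $\chi_\varphi^p=\varphi^{\ell_p}$, where $\ell_p:X_p\to\Z$ is the normalised logarithm of the slope at $p$. The diffuse part is \emph{Ind-mixing}: it contains no representation induced from a non-zero finite-dimensional one \cite{BW25}.

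\medskip
\noindent\textbf{\underline{Outline of the article.}}
That theorem concerns three groups and modules of finite dimension. We relax both restrictions. Section \ref{sec:decomp} splits $\scrH$ according to the dynamics of a subgroup $G\subset V$. Section \ref{sec:fg}, the core of the article, treats finitely generated subgroups. Section \ref{sec:infinite} treats modules of any dimension and ends with examples showing where the results stop.

\medskip
\noindent\textbf{\underline{Main results.}}
Call a representation of $G$ \emph{strongly Ind-mixing} if it has no non-zero intertwiner with any $\Ind_H^G\theta$, where $H\subset G$ is a subgroup and $\theta$ is finite-dimensional. This implies Ind-mixing. For an irreducible representation it means not being \emph{contained in} such an induced representation.

\textbf{Finitely generated subgroups.}
We need one of the following two conditions. The first bears on the group and the second on the module.
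\begin{itemize}
\item A subgroup $G\subset V$ is \emph{tame} if any two aperiodic rays that have finite orbits under exactly the same elements of $G$ have the same stabiliser in $G$. \emph{Every subgroup of $T$ is tame}, and so is every subgroup of $V$ containing the derived group $F'$ (Lemma \ref{lem:tame-examples}).
\item For a binary word $a$, let $M_a$ be the operator obtained by replacing $0,1$ by $A,B$ and reversing the order. A finite-dimensional P-module is \emph{generic} if $M_aQM_a^*\neq M_bQM_b^*$ for all words $a\neq b$ and all non-zero positive operators $Q$ on $\fH$. \emph{In each dimension $d\geq2$ almost every P-module is generic} (Proposition \ref{prop:generic}).
\end{itemize}

\begin{letterthm}\label{thm:fg}
Let $G\subset V$ be finitely generated and let $m$ be a P-module of finite dimension $d\geq1$. Assume that $G$ is tame or that $m$ is generic. Then
\[\sigma|_G\;\cong\;\bigoplus_{i=1}^k\Ind_{G_{p_i}}^G\chi^{p_i}_{\varphi_i}\;\oplus\;\bigoplus_{j=1}^l\big(\Ind_{G_{q_j}}^G1\big)^{\oplus\infty}\;\oplus\;\bigoplus_{r=1}^n\pi_r,\]
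where, for a constant $C_G$ depending only on $G$:
\begin{enumerate}[(i)]
\item the rays $p_i$ are eventually periodic and $k\leq C_G\,d$;
\item the number $l$ and the rays $q_j$ depend only on $G$, and $l=0$ if $G$ has a dense orbit in $\cC$;
\item the $\pi_r$ are irreducible and strongly Ind-mixing, and $n\leq C_G\,d^2$.
\end{enumerate}
\end{letterthm}

For $G=F,T,V$ the middle sum is absent and the other two are the atomic and diffuse parts. The middle sum comes from the \emph{rigid} words: those $u$ such that each element of $G$ acts on the cylinder of $u$ by a single prefix replacement.

\begin{lettercor}\label{cor:fg}
Under the hypotheses of Theorem \ref{thm:fg}, $\sigma|_G$ is Ind-mixing if and only if $m$ is diffuse and $G$ has no rigid word. It is then a finite sum of irreducible strongly Ind-mixing representations.
\end{lettercor}

This applies for instance to the Koopman representation on $L^2(\R/\Z)$ of any finitely generated subgroup of $T$ with a dense orbit. The hypothesis ``tame or generic'' cannot be removed from Theorem \ref{thm:fg}: its conclusion fails for the Koopman representation of a two-generated subgroup of $V$ (Example \ref{ex:haar}).

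\textbf{Modules of arbitrary dimension.}
Inside $F$ we can drop finite generation and finite dimension together. We set $\ell_p=0$ when $p$ is aperiodic.

\begin{letterthm}\label{thm:F}
Let $m$ be any P-module. Let $G$ be any subgroup of $F$, or any subgroup of $V$ containing $F'$. There are rays $p_i$, unitary operators $U_i$ and a strongly Ind-mixing representation $\pi$ such that
\[\sigma|_G\;\cong\;\bigoplus_{i\in I}\Ind_{G_{p_i}}^G\big(U_i^{\ell_{p_i}}\big)\;\oplus\;\pi.\]
If $F'\subset G$, the two terms are the atomic and diffuse parts of $\sigma$. If $m$ is finite-dimensional, the $U_i$ can be taken to be scalars.
\end{letterthm}

This does not extend to all subgroups of $T$ (Example \ref{ex:rotations}). For the three Thompson groups themselves we give complete invariants. A P-module attaches to each ray $p$ a Hilbert space $\fK_p$ and a unitary $U_p$ on it, which is the identity when $p$ is aperiodic (Section \ref{sec:atoms}). Write $U_p^\circ$ for the restriction of $U_p$ to $\ker(U_p-1)^\perp$.

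\begin{letterthm}\label{thm:classif}
Let $X=F,T,V$ and consider P-modules of arbitrary dimension.
\begin{enumerate}[(i)]
\item The atomic P-representations of $V$ are classified by the unitary equivalence classes of the $U_p$. Those of $F$, and those of $T$, are classified by the classes of the $U_p$ with $p$ not eventually constant, the classes of $U^\circ_{0^\infty}$ and $U^\circ_{1^\infty}$, and the cardinal
\[\dim\ker(U_{0^\infty}-1)+\dim\ker(U_{1^\infty}-1).\]
\item A P-representation of $X$ is Ind-mixing if and only if no $U_p$ has an eigenvector or has the bilateral shift as a direct summand.
\end{enumerate}
\end{letterthm}

\medskip
\noindent\textbf{\underline{Comparison with earlier work.}}
Brothier and Wijesena classified the diffuse representations of $F,T,V$ coming from finite-dimensional modules, and showed that they are finite sums of irreducible ones \cite{BW24}. With Sims they extended their classification to higher-rank graph algebras \cite{BSW}. For these three groups their result is more precise than our bound on $n$. The point of Theorem \ref{thm:fg} is that it reaches subgroups whose commutant may be much larger than that of the Cuntz algebra.

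The closest results for groups of a different kind concern free groups. The multiplicative representations of Kuhn and Steger are also built from finite-dimensional data, and their irreducible components are analysed in \cite{KS,KSS2,KSS3}. The proof of Proposition \ref{prop:finite} was suggested by the way Paschke compares a representation of a free group with the regular one \cite{Paschke}. Lemmas \ref{lem:eigen} and \ref{lem:tame} develop two ideas from \cite{BW25}: recovering supports from the operators $\sigma(g)$, and looking at the elements with no power in $H$. See also \cite{Garncarek,Dudko} for Koopman representations. The classes of words in Section \ref{sec:rigid} are a version of the Stallings core of Guba and Sapir \cite{Golan}.

In infinite dimension, atomic representations of the Cuntz algebra were studied by Dutkay, Haussermann and Jorgensen \cite{DHJ}. The preprint \cite{BW23} writes the atomic part of a separable P-representation of $F$ as a direct integral of monomial representations, and a classification for $F,T,V$ is announced in \cite{BW24}. Theorem \ref{thm:classif} corrects two earlier statements. First, the modules $(1,0,\C)$ and $(0,1,\C)$ both give $\Ind_F^T1$, so \cite[Corollary C(ii)]{BW26} needs an exception for $T$ as well as for $F$. Second, in infinite dimension an atomic representation can be Ind-mixing (Example \ref{ex:arc}), contrary to \cite[Corollary B(2)]{BW23}. Our references to \cite{BW26} are to its arXiv version.

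\section{Preliminaries}\label{sec:prelim}

\textbf{Convention.} Groups are discrete, Hilbert spaces are complex, representations are unitary, and intertwiners are bounded.

\subsection{Induced representations}
The space of $\Ind_H^G\theta$ is an orthogonal sum of copies of the space of $\theta$, indexed by $y\in G/H$. We write $E_y$ for the corresponding projections, so that $g$ conjugates $E_y$ to $E_{gy}$. If $\zeta$ is an eigenvector for all elements of a subgroup $L$, then $\|E_y\zeta\|$ is constant along $L$-orbits. Therefore
\begin{equation}\label{eq:finite-orbit}
E_y\zeta\neq0\quad\Longrightarrow\quad Ly\text{ is finite.}
\end{equation}

\subsection{Words, rays and Thompson's groups}
A \emph{word} is a finite, possibly empty, binary sequence. The cylinder $I_u$ is the set of rays beginning with the word $u$. We write $p=p_n\,{}_np$, where $p_n$ is the prefix of length $n$ of the ray $p$. A non-empty word is \emph{prime} if it is not a proper power. A ray is \emph{periodic} if it has the form $w^\infty$, \emph{eventually periodic} if it has the form $aw^\infty$, and \emph{aperiodic} otherwise. The aperiodic rays form a co-countable set $\cC_\ap$, and
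\begin{equation}\label{eq:cancel}
uz=vz,\ z\in\cC_\ap\quad\Longrightarrow\quad u=v.
\end{equation}

For a homeomorphism $g$ of $\cC$ we write $g(u)=v$, and say that $g(u)$ is \emph{defined}, if $g(uz)=vz$ for all rays $z$. In that case $g(ua)=va$ for all words $a$. The group $V$ consists of the homeomorphisms defined on all sufficiently long words. Its subgroups $F$ and $T$ consist of the elements preserving the lexicographic order and the associated cyclic order. Through binary expansion they act by orientation-preserving homeomorphisms on $[0,1]$ and $\R/\Z$ respectively, and aperiodic rays correspond bijectively to irrational points. For $G\subset V$ we write $G_p$ for the stabiliser of a ray $p$, and $G_u=\{g\in G:\ g(u)=u\}$ for the pointwise stabiliser of $I_u$.

If $g\in V_p$, then $g(p_i)=p_j$ for some large $i,j$. When $p$ is aperiodic we have $i=j$ and we set $\ell_p(g)=0$. When $p=aw^\infty$ with $w$ prime, we set $\ell_p(g)=(i-j)/|w|\in\Z$.

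We use the following standard facts about $F$; see \cite{CFP}. The group $F'$ consists of the elements of $F$ supported in a compact subset of $(0,1)$. Each point of an open interval $J\subset(0,1)$ is moved by an element of $F$ supported in a compact subset of $J$. The morphisms $\ell_p:F_p\to\Z$, for $p$ eventually periodic, and $(\ell_{0^\infty},\ell_{1^\infty}):F\to\Z^2$ are onto.

\subsection{Pythagorean representations}
We only need the following properties of the construction; see \cite{BJ} and \cite[Section 1]{BW26}. The space $\scrH$ contains $\fH$ and carries isometries $\tau_0^*,\tau_1^*$ with $\tau_0^*\tau_0+\tau_1^*\tau_1=1$, such that $\tau_0|_\fH=A$ and $\tau_1|_\fH=B$. Define $\tau_u$ for all words by $\tau_{uv}^*=\tau_u^*\tau_v^*$, so that $\tau_u|_\fH=M_u$. The subspaces $\tau_u^*\fH$ span a dense subspace of $\scrH$, and
\[\sigma(g)\tau_u^*=\tau_{g(u)}^*\quad\text{whenever $g(u)$ is defined.}\]

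There is a projection-valued Borel measure $\rho$ on $\cC$ with $\rho(I_u)=\tau_u^*\tau_u$. It satisfies $\tau_u^*\rho(Z)=\rho(uZ)\tau_u^*$ and $\sigma(g)\rho(Z)\sigma(g)^*=\rho(gZ)$. A positive finite-rank operator $Q$ on $\scrH$ defines a finite measure
\[\mu_Q(Z)=\Tr(Q\rho(Z)).\]

Let $P_0$ be the projection onto $\fH$, and put
\[e_u=\tau_u^*P_0\tau_u,\qquad f_u=e_{u0}+e_{u1}-e_u,\qquad P_n=\sum_{|u|=n}e_u.\]
Since $\xi=\tau_0^*A\xi+\tau_1^*B\xi$ for $\xi\in\fH$, we have $e_u\leq e_{u0}+e_{u1}$. Thus $e_u$ and $f_u$ are subprojections of $\rho(I_u)$, and
\begin{equation}\label{eq:wavelets}
P_n=P_0+\sum_{|u|<n}f_u\quad\text{increases strongly to }1.
\end{equation}
When $g(u)$ is defined, $\sigma(g)$ conjugates $e_u$ to $e_{g(u)}$ and $f_u$ to $f_{g(u)}$. If $\dim\fH=d$, then $e_u$ and $f_u$ have rank $d$, and $P_n$ has rank $2^nd$.

\section{Decomposition along a subgroup}\label{sec:decomp}

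In this section P-modules have arbitrary dimension unless we say otherwise.

\subsection{Atomic and diffuse parts}\label{sec:atoms}
Put
\[\fK_p=\rho(\{p\})\scrH,\qquad\scrH_\atom=\bigoplus_{p\in\cC}\fK_p,\qquad\scrH_\diff=\scrH_\atom^\perp,\qquad\scrH_\ap=\rho(\cC_\ap)\scrH.\]
The isometry $\tau_u^*$ maps $\fK_p$ onto $\fK_{up}$, so the last three spaces reduce $\tau_0$ and $\tau_1$. Each therefore carries a P-representation, whose module is the closure of the projection of $\fH$. Note that $\scrH_\diff\subset\scrH_\ap$. We call $m$ and $\sigma$ \emph{atomic} if $\scrH=\scrH_\atom$, and \emph{diffuse} if $\scrH=\scrH_\diff$. As $\|\rho(\{p\})\xi\|=\lim_n\|M_{p_n}\xi\|$ for $\xi\in\fH$, this agrees with \cite{BW25,BW26}.

Let $U_p$ be the identity of $\fK_p$ when $p$ is aperiodic. When $p=aw^\infty$ with $w$ prime, let $U_p$ be the restriction to $\fK_p$ of $\tau_{p_j}^*\tau_{p_{j+|w|}}$. This is a unitary that does not depend on $j\geq|a|$. The map $\tau_u^*$ intertwines $U_p$ and $U_{up}$. If $g(p_i)=p_j$ with $i,j$ large, then $\sigma(g)$ acts on $\fK_p$ as $\tau_{p_j}^*\tau_{p_i}$, which is $U_p^{\ell_p(g)}$. Hence, for every $G\subset V$ and every ray $p$,
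\begin{equation}\label{eq:induced}
\text{$G$ acts on }\bigoplus_{q\in Gp}\fK_q\text{ by }\Ind_{G_p}^G\big(U_p^{\ell_p}\big).
\end{equation}

\begin{remark}
For $p=w^\infty$ with $w$ prime, the operator $U_p$ can be read from the module. The map $\rho(\{p\}):\fH\to\fK_p$ intertwines $M_w$ and $U_p$, and the spaces $U_p^{-k}\rho(\{p\})\fH=\rho(\{p\})P_{k|w|}\scrH$ have dense union. So $U_p$ is the minimal unitary extension of the isometry that $M_w$ induces for the seminorm $\lim_k\|M_w^k\xi\|$.
\end{remark}

The next lemma is essentially contained in \cite{BW26}. We give a short proof.

\begin{lemma}\label{lem:atoms}
If $\fH$ is finite-dimensional, then $\fK_p=0$ for $p$ aperiodic and $\fK_p\subset\fH$ for $p$ periodic.
\end{lemma}

\begin{proof}
Put $t(q)=\Tr(\rho(\{q\})P_0)$, so that $\sum_qt(q)\leq\dim\fH$. The numbers $t({}_np)=\Tr(\rho(\{p\})P_n)$ increase to $\dim\fK_p$. If $p$ is aperiodic, the rays ${}_np$ are distinct and the limit is $0$. If $p$ is periodic, then ${}_np=p$ infinitely often. Hence $\dim\fK_p=t(p)$, which means that $\fK_p\subset\fH$.
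\end{proof}

\subsection{Rigid words}\label{sec:rigid}
Fix a subgroup $G\subset V$. Two words $u,v$ are \emph{equivalent} if $g(u)=v$ for some $g\in G$. A word $u$ is \emph{rigid} if $g(u)$ is defined for every $g\in G$. Rigidity passes to extensions and to equivalent words. Let $\cM$ be the set of rigid words with no rigid proper prefix, and let $\Lambda$ be the closed set of rays with no rigid prefix. The cylinders $I_u$, $u\in\cM$, partition $\cC\setminus\Lambda$.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}[(i)]
\item The group $G$ permutes $\cM$, and $G_p=G_u$ for $u\in\cM$ and $p\in I_u$. The representation of $G$ on $\rho(\cC\setminus\Lambda)\scrH$ is $\ell^2(\cM)\otimes1_\scrH$. If $G$ has a dense orbit, then $\cM$ is empty.
\item If $G$ is finitely generated, there are finitely many classes of non-rigid words and finitely many orbits in $\cM$.
\item If $G$ is cyclic, then $\Lambda$ contains no aperiodic ray.
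\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\in\cM$ and write $g(u)=va$ with $v$ rigid. Then $u=g^{-1}(v)a$ with $g^{-1}(v)$ rigid, so $a$ is empty. Thus $g(u)\in\cM$. It follows that an element sending a point of $I_u$ into $I_u$ belongs to $G_u$. In particular an orbit meets $I_u$ at most once, and so is not dense. The map $\delta_u\otimes\xi\mapsto\tau_u^*\xi$ gives the required equivalence of representations.

(ii) Choose $L$ such that all members of a finite symmetric generating set are defined on the words of length at least $L$. If $u$ is not rigid, take a shortest product of generators $s_k\cdots s_1$ that is not defined on $u$. Then $v=s_{k-1}\cdots s_1(u)$ is defined and $s_k(v)$ is not, so $|v|<L$. This proves the first assertion. The second follows because a non-empty word of $\cM$ is a non-rigid word followed by one digit.

(iii) Let $p\in\Lambda$. By (ii), infinitely many prefixes of $p$ are equivalent. So $p=uz$, and there are non-empty prefixes $a_k$ of $z$ with $|a_k|\to\infty$ and elements $g_k\in G$ with $g_k(u)=ua_k$. Evaluating $g_1g_k=g_kg_1$ on $u$ gives $a_1a_k=a_ka_1$. In the limit $a_1z=z$, so $z$ is periodic.
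\end{proof}

\subsection{Tame subgroups}
For $g\in V$, let $\Fin(g)$ be the Borel set of rays whose orbit under $g$ is finite.

\begin{lemma}\label{lem:eigen}
The closed span of the eigenvectors of $\sigma(g)$ in $\scrH_\ap$ is $\rho(\Fin(g))\scrH_\ap$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:rigid} to the group $\langle g\rangle$ and the P-representation on $\scrH_\ap$. We get $\scrH_\ap=\bigoplus_{u\in\cM}\tau_u^*\scrH_\ap$. On the sum over a finite orbit in $\cM$, the operator $\sigma(g)$ has finite order. On the sum over an infinite orbit, it is a multiple of the bilateral shift. Finally, $\Fin(g)\setminus\Lambda$ is the union of the $I_u$ for which $u\in\cM$ has a finite orbit.
\end{proof}

For $G\subset V$ consider the Borel map
\[R:\cC_\ap\to\{0,1\}^G,\qquad R(p)=\{g\in G:\ p\in\Fin(g)\}.\]
By definition, $G$ is tame when $R(p)=R(q)$ implies $G_p=G_q$.

\begin{lemma}\label{lem:tame-examples}
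Every subgroup of $T$ is tame. If $F'\subset G\subset V$, then $G$ is tame and $p\mapsto G_p$ is injective on $\cC_\ap$.
\end{lemma}

\begin{proof}
Let $G\subset T$, $R(p)=R(q)$ and $g\in G_p$. Then $q\in\Fin(g)$. An orientation-preserving homeomorphism of the circle with a fixed point fixes all its periodic points, so $g\in G_q$. By symmetry $G_p=G_q$.

If $p\neq q$ are aperiodic, some element of $F'$ fixes $q$ and moves $p$, and $p$ has an infinite orbit under it. So both $R$ and $p\mapsto G_p$ are injective when $F'\subset G$.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $G\subset V$ be tame.
\begin{enumerate}[(i)]
\item Suppose that $\sigma$ is diffuse and that $S$ commutes with $\sigma(G)$. For every word $v$ and every $h\in G_v$ we have $\rho(I_v)\,S\,\rho(\{p:\ hp\neq p\})=0$.
\item Let $S$ be an intertwiner from $\scrH_\ap$ to $\Ind_H^G\theta$, with $\theta$ finite-dimensional. Let $y\in G/H$ and $Q=S^*E_yS$. Then there is a subgroup $K$ such that $G_p=K$ for $\mu_Q$-almost every $p$.
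\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:eigen}, $S$ commutes with $\rho(\Fin(g))$ for all $g\in G$. Hence it commutes with $\rho(R^{-1}\Omega)$ for every Borel set $\Omega\subset\{0,1\}^G$. By tameness, the Borel sets $I_v\cap\cC_\ap$ and $\{p\in\cC_\ap:\ hp\neq p\}$ have disjoint images under $R$. These images are analytic. Lusin's separation theorem \cite[Theorem 14.7]{Kechris} gives a Borel set $\Omega$ containing the first and disjoint from the second. The assertion follows by commuting $\rho(R^{-1}\Omega)$ past $S$.

(ii) Let $g\in G$. Suppose that $g^ny=y$ for some $n\geq1$. The range of $S^*E_y$ is finite-dimensional and invariant under $\sigma(g^n)$, so it is spanned by eigenvectors of $\sigma(g^n)$. By Lemma \ref{lem:eigen}, $\mu_Q$ is concentrated on $\Fin(g^n)=\Fin(g)$.

Suppose instead that $y$ has an infinite orbit under $g$. By \eqref{eq:finite-orbit}, $E_yS$ kills every eigenvector of $\sigma(g)$, and so $\mu_Q(\Fin(g))=0$. Since $G$ is countable, $R$ is constant $\mu_Q$-almost everywhere. By tameness so is $p\mapsto G_p$.
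\end{proof}

\subsection{Generic modules}
The P-modules on $\C^d$ form the Stiefel manifold of isometries $\C^d\to\C^{2d}$, which is connected and real-analytic. ``Almost every'' refers to its Lebesgue measure class.

\begin{proposition}\label{prop:generic}
Generic P-modules are diffuse. If $d\geq2$, then almost every P-module on $\C^d$ is generic.
\end{proposition}

\begin{proof}
If a finite-dimensional module is not diffuse, Lemma \ref{lem:atoms} gives a prime word $w$ with $0\neq\fK_{w^\infty}\subset\fH$. The operator $M_w$ is unitary on this space. If $Q$ is the projection onto it, then $M_wQM_w^*=Q=M_\varnothing QM_\varnothing^*$, so the module is not generic.

A module is generic as soon as
\[\Delta_{a,b}(A,B)=\det\big(M_a\otimes\ov{M_a}-M_b\otimes\ov{M_b}\big)\]
is non-zero for all $a\neq b$, since this is the determinant of $Q\mapsto M_aQM_a^*-M_bQM_b^*$. These are countably many real-analytic functions. It therefore suffices to show that each of them is non-zero at some P-module. If $|a|\neq|b|$, take $A=B=2^{-1/2}$.

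Suppose that $|a|=|b|$. The non-vanishing of $\Delta_{a,b}$ at a pair of matrices is then preserved by simultaneous similarity and by simultaneous rescaling. The open set
\[\{Y\in\mathrm{SL}_d(\C):\ \det(Y\otimes\ov Y-1)\neq0\}\]
is non-empty, as it contains $\mathrm{diag}(z,\dots,z,z^{1-d})$ for $z=2e^{i}$. By Borel's theorem \cite[Theorem B]{Borel}, a non-trivial element of the free group of rank two defines a dominant map $\mathrm{SL}_d(\C)^2\to\mathrm{SL}_d(\C)$. Such a map has dense image in the usual topology. Applying this to $M_b^{-1}M_a$, we find matrices $A,B$ with $\Delta_{a,b}(A,B)\neq0$. After a small perturbation, $A$ and $B$ are invertible and have no common non-trivial invariant subspace.

Brouwer's theorem, applied on the positive matrices of trace one, gives a non-zero $Z\geq0$ and $r>0$ with $A^*ZA+B^*ZB=rZ$. The kernel of $Z$ is invariant under $A$ and $B$, so $Z$ is invertible. The matrices $r^{-1/2}Z^{1/2}AZ^{-1/2}$ and $r^{-1/2}Z^{1/2}BZ^{-1/2}$ form a P-module at which $\Delta_{a,b}\neq0$.
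\end{proof}

\section{Finitely generated subgroups}\label{sec:fg}

\begin{center}\textbf{Until Section \ref{sec:proofA}, $G\subset V$ is finitely generated, $\Lambda$ is non-empty, and $m$ is a diffuse P-module of finite dimension $d$.}\end{center}

We study the representation of $G$ on $\rho(\Lambda)\scrH$. Both of its properties are proved by contradiction. An unwanted intertwiner provides a summable family of numbers, and expanding small cylinders by elements of $G$ shows that the same family has an infinite sum.

\subsection{Expanding cylinders}
Let $\cU$ be a set of representatives of the classes of non-rigid words. It is finite by Lemma \ref{lem:rigid}. It contains the empty word, which is alone in its class. Write $\ov u$ for the representative of a non-rigid word $u$.

For each $q\in\cU$ and each digit $i$ with $qi$ non-rigid, choose $\gamma(q,i)\in G$ sending $qi$ to $\ov{qi}$. Extend this to the words $a$ with $qa$ non-rigid by setting $\gamma(q,\varnothing)=1$ and $\gamma(q,ai)=\gamma(\ov{qa},i)\gamma(q,a)$. Then
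\[\gamma(q,a)(qa)=\ov{qa},\qquad\gamma(q,ab)=\gamma(\ov{qa},b)\,\gamma(q,a).\]

Fix an integer $N$, larger than the lengths of the words in $\cU$, such that the finitely many elements $\gamma(q,i)$ are defined on all words of length $N$. It depends only on $G$. Call a word \emph{long} if its length is at least $N$, and \emph{short} otherwise.

We follow a second word $v$ during the expansion. For $v$ long and $q\in\cU$, let $D(v,q)$ be the set of words $a$ such that $qa$ is non-rigid and $\gamma(q,b)(v)$ is defined and long for every prefix $b$ of $a$, including $a$ itself. Put
\begin{align*}
\Gamma_{v,q}(a)&=\big(\gamma(q,a)(v),\ \ov{qa}\big)\qquad\text{for }a\in D(v,q),\\
Z(v,q)&=\{qz\in\cC:\ z_n\in D(v,q)\text{ for all }n\}.
\end{align*}
The following three facts follow directly from the definitions.
\begin{enumerate}
\item[(E1)] If $a\in D(v,q)$, $qai$ is non-rigid and $ai\notin D(v,q)$, then $\gamma(q,ai)(v)$ is defined and short.
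\item[(E2)] If $\Gamma_{v,q}(a)=\Gamma_{v,q}(b)$, then $h=\gamma(q,b)^{-1}\gamma(q,a)$ lies in $G_v$ and $h(qa)=qb$.
\item[(E3)] Suppose that $\Gamma_{v,q}(c)=(ts,r)$ with $|t|=N$. If $b\in D(t,r)$ and $\Gamma_{t,r}(b)=(t',r')$, then $cb\in D(v,q)$ and $\Gamma_{v,q}(cb)=(t's,r')$.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $v$ be long, let $q\in\cU$, and let $Q$ be a positive finite-rank operator on $\scrH$ with $\mu_Q(Z(v,q))>0$. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $\mu_Q$-almost every ray is fixed by $G_v$;
\item $m$ is generic and $Q$ commutes with $\sigma(G_v)$.
\end{enumerate}
Then there is a set $D\subset D(v,q)$ on which $\Gamma_{v,q}$ is injective and such that
\[\sum_{a\in D}\Tr(Qe_{qa})=\infty.\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_Q$ and $\delta(u)=\mu(I_u)-\Tr(Qe_u)\geq0$. By \eqref{eq:wavelets},
\begin{equation}\label{eq:defect}
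\sum_{|u|=n}\delta(u)=\Tr(Q(1-P_n))\longrightarrow0.
\end{equation}
Let $Z$ be a Borel set with $\mu(Z)>0$. The sum of $\Tr(Qe_u)$ over the words $u$ of length $n$ with $\mu(I_u\cap Z)>0$ is at least $\mu(Z)-o(1)$. Hence
\begin{equation}\label{eq:diverge}
\sum_{u:\ \mu(I_u\cap Z)>0}\Tr(Qe_u)=\infty.
\end{equation}

Assume (a), and let $D$ consist of the $a\in D(v,q)$ with $\mu(I_{qa})>0$. The series diverges by \eqref{eq:diverge} applied to $Z(v,q)$. Suppose that $a,b\in D$ have the same image under $\Gamma_{v,q}$. As $\mu$ has no atoms, the element $h$ of (E2) fixes some aperiodic ray $qaz$. Then $qaz=qbz$, and $a=b$ by \eqref{eq:cancel}.

Assume (b). In the situation of (E3), say that $c$ has \emph{type} $(t,r)$. There are finitely many types. Call a type $(t,r)$ \emph{ambiguous} if $\Gamma_{t,r}$ is not injective.

\textbf{Claim.} For almost every $qz\in Z(v,q)$, only finitely many prefixes of $z$ have an ambiguous type.

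We have $\delta(u0)+\delta(u1)\leq\delta(u)$. So the functions $p\mapsto\delta(p_n)/\mu(I_{p_n})$ form a non-negative supermartingale for $\mu$. They converge almost everywhere, and the limit is $0$ by \eqref{eq:defect} and Fatou's lemma. Take a ray $qz\in Z(v,q)$ in the support of $\mu$ at which they tend to $0$. Suppose that infinitely many prefixes $c$ of $z$ have the same ambiguous type $(t,r)$, and fix $a\neq b$ with $\Gamma_{t,r}(a)=\Gamma_{t,r}(b)$.

For each such $c$, (E3) and (E2) give $h\in G_v$ with $h(qca)=qcb$. Since $\sigma(h)$ commutes with $Q$, the positive trace-one operator $Q_c=\tau_{qc}Q\tau_{qc}^*/\mu(I_{qc})$ satisfies
\[\tau_aQ_c\tau_a^*=\tau_bQ_c\tau_b^*.\]
Moreover $\Tr(Q_c(1-P_0))=\delta(qc)/\mu(I_{qc})\to0$, and therefore $\|Q_c-P_0Q_cP_0\|\to0$. As $\fH$ is finite-dimensional, a subsequence of the $Q_c$ converges in norm to a positive trace-one operator $Q_\infty$ supported on $\fH$. Then $M_aQ_\infty M_a^*=M_bQ_\infty M_b^*$, which contradicts genericity. This proves the claim.

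Given $qz\in Z(v,q)$, there are infinitely many $n$ such that
\[|\gamma(q,z_k)(v)|\geq|\gamma(q,z_n)(v)|\quad\text{for all }k\geq n,\]
because each tail of a sequence of natural numbers attains its minimum. For such an $n$ write $\Gamma_{v,q}(z_n)=(ts,r)$ with $|t|=N$. Every prefix of ${}_nz$ lies in $D(t,r)$. Indeed, if $b$ were the first one that does not, then $t'=\gamma(r,b)(t)$ would be defined and short by (E1), and $\gamma(q,z_nb)(v)=t's$ would be shorter than $ts$.

By the claim, for almost every $qz\in Z(v,q)$ we can choose such an $n$ with $z_n$ of unambiguous type. There are countably many words. So there is $c\in D(v,q)$, of unambiguous type $(t,r)$, for which $\{qcz':\ rz'\in Z(t,r)\}$ has positive measure. Put $D=cD(t,r)$. The map $\Gamma_{v,q}$ is injective on $D$ by (E3), and the series diverges by \eqref{eq:diverge}.
\end{proof}

\subsection{Finite dimension of the commutant}

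\begin{proposition}\label{prop:finite}
Assume that $G$ is tame or that $m$ is generic. The commutant of the representation of $G$ on $\rho(\Lambda)\scrH$ has dimension at most $4^Nd^2$.
\end{proposition}

\begin{proof}
Let $S$ be in this commutant, extended by zero to $\scrH$. Since $P_N$ has rank $2^Nd$, it suffices to show that $P_NSP_N=0$ implies $S=0$. Assume that $P_NSP_N=0$, and put
\[\alpha(v,u)=\Tr(S^*f_vSe_u).\]
This is the squared Hilbert--Schmidt norm of $f_vSe_u$. It has the following properties.
\begin{enumerate}[(1)]
\item $\alpha(g(v),g(u))=\alpha(v,u)$ whenever $g\in G$ is defined on $u$ and $v$.
\item $\alpha(v,u)\leq\alpha(v,u0)+\alpha(v,u1)$.
\item $\sum_v\alpha(v,u)\leq d\|S\|^2$, by \eqref{eq:wavelets}.
\item $\alpha(v,u)=0$ if $u$ is rigid, because $S=S\rho(\Lambda)$.
\item $\alpha(v,u)=0$ if $v$ is short and $u\in\cU$, because then $f_v,e_u\leq P_N$.
\end{enumerate}

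Suppose that $\alpha(v,q)>0$ for some word $v$ and some $q\in\cU$. By (5), $v$ is long. If $a\in D(v,q)$ and $ai\notin D(v,q)$, then $\alpha(v,qai)=0$. This follows from (4) when $qai$ is rigid, and from (E1), (1) and (5) otherwise. By (2) and induction,
\[\sum_{a\in D(v,q),\ |a|=n}\alpha(v,qa)\geq\alpha(v,q)\quad\text{for all }n.\]
Let $Q=S^*f_vS$. We have $\mu_Q(I_u)\geq\alpha(v,u)$ for all $u$. Letting $n\to\infty$ gives $\mu_Q(Z(v,q))\geq\alpha(v,q)>0$.

The operator $Q$ commutes with $\sigma(G_v)$. If $G$ is tame, then $G_v$ fixes $\mu_Q$-almost every ray by Lemma \ref{lem:tame}(i). So Lemma \ref{lem:count} applies and provides a set $D$. Using (1), the injectivity of $\Gamma_{v,q}$ on $D$, and (3), we obtain
\[\infty=\sum_{a\in D}\alpha(v,qa)=\sum_{a\in D}\alpha(\Gamma_{v,q}(a))\leq\sum_{r\in\cU}\sum_{v'}\alpha(v',r)\leq|\cU|\,d\,\|S\|^2,\]
which is absurd.

Thus $f_vSe_q=0$ for all words $v$ and all $q\in\cU$. We also have $P_0Se_q=0$, so $Se_q=0$ by \eqref{eq:wavelets}. Conjugating by $G$ gives $Se_u=0$ for every non-rigid $u$, and the same is true for rigid $u$. Hence $SP_n=0$ for all $n$, and $S=0$.
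\end{proof}

\subsection{Disjointness from induced representations}

\begin{proposition}\label{prop:disjoint}
Assume that $G$ is tame or that $m$ is generic. The representation of $G$ on $\rho(\Lambda)\scrH$ is strongly Ind-mixing.
\end{proposition}

\begin{proof}
Suppose that $S$ is a non-zero intertwiner from $\rho(\Lambda)\scrH$ to $\Ind_H^G\theta$, with $\theta$ finite-dimensional. Extend it by zero to $\scrH$. For $y\in G/H$ put
\[Q_y=S^*E_yS,\qquad\mu_y=\mu_{Q_y},\qquad\varepsilon(y)=\Tr(Q_yP_N).\]
Then $\sigma(g)Q_y\sigma(g)^*=Q_{gy}$. So the $Q_y$ have a common trace $\kappa\in(0,\infty)$, and $g_*\mu_y=\mu_{gy}$. Since $\sum_yQ_y=S^*S$, the function $\varepsilon$ is summable.

\textbf{Claim 1.} Suppose that $\mu_y(I_u)>0$, that $gy=g'y$, and that $g(u)$ and $g'(u)$ are defined. Then the cylinders of $g(u)$ and $g'(u)$ are equal or disjoint.

Otherwise we may assume that $g'(u)=g(u)b$ with $b$ non-empty. The element $h=g^{-1}g'$ preserves $\mu_y$ and satisfies $h^n(u)=ub^n$. Hence $\mu_y(\{ub^\infty\})=\mu_y(I_u)>0$, which is impossible as $m$ is diffuse.

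\textbf{Claim 2.} There are $y\in G/H$, a long word $v$ and $q\in\cU$ such that $\mu_y(I_v)>0$ and $\mu_y(Z(v,q))>0$.

Fix $o\in G/H$ and a ray $p$ in the support of $\mu_o$. Then $p\in\Lambda$. Put $g_n=\gamma(\varnothing,p_n)$, $y_n=g_no$ and $q_n=\ov{p_n}$. If $(y_n,q_n)=(y_k,q_k)$, then $g_k^{-1}g_n$ fixes $o$ and sends $p_n$ to $p_k$, so $n=k$ by Claim 1. Thus the sequence $(y_n)$ takes each value at most $|\cU|$ times, and we can choose $n$ with
\[\sum_{k\geq n}\varepsilon(y_k)<\kappa.\]

Suppose that $g_np=q_n\,{}_np$ lies outside $Z(v,q_n)$ for every long $v$ with $\Tr(Q_{y_n}f_v)>0$. By (E1), for each such $v$ there is $k>n$ for which $v'=g_kg_n^{-1}(v)$ is defined and short. We have $\Tr(Q_{y_n}f_v)=\Tr(Q_{y_k}f_{v'})$, and the pair $(k,v')$ determines $v$. By \eqref{eq:wavelets},
\[\kappa=\varepsilon(y_n)+\sum_{v\text{ long}}\Tr(Q_{y_n}f_v)\leq\varepsilon(y_n)+\sum_{k>n}\ \sum_{v'\text{ short}}\Tr(Q_{y_k}f_{v'})\leq\sum_{k\geq n}\varepsilon(y_k),\]
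a contradiction. Therefore the support of $\mu_o$ is covered by the countably many sets $g^{-1}Z(v,q)$ with $\mu_{go}(I_v)>0$. One of them has positive $\mu_o$-measure, and we take $y=go$.

Fix $y,v,q$ as in Claim 2.

\textbf{Claim 3.} The orbit $Y=G_vy$ is finite.

Choose $\eta$ in the range of $E_y$ with $\rho(I_v)S^*\eta\neq0$. The vector $\zeta=S\rho(I_v)S^*\eta$ is fixed by $G_v$, and $\langle\zeta,\eta\rangle>0$. The claim follows from \eqref{eq:finite-orbit}.

\smallskip
The operator $Q=\sum_{y'\in Y}Q_{y'}$ has finite rank and commutes with $\sigma(G_v)$, and $\mu_Q(Z(v,q))>0$. For $y'\in Y$ we have $\mu_{y'}(I_v)=\mu_y(I_v)>0$. If $G$ is tame, then $G_p$ is constant $\mu_{y'}$-almost everywhere by Lemma \ref{lem:tame}(ii), and this constant value must contain $G_v$. So Lemma \ref{lem:count} applies and provides a set $D$. Consider the map
\[Y\times D\to G/H\times\cU,\qquad(y',a)\mapsto\big(\gamma(q,a)y',\ \ov{qa}\big).\]

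\textbf{Claim 4.} Its fibres have at most $C=\kappa/\mu_y(I_v)$ elements.

Let $(y',a)$ lie in the fibre of $(x,r)$, and write $y'=hy$ with $h\in G_v$. The element $\gamma(q,a)h$ sends $y$ to $x$ and $v$ to $\gamma(q,a)(v)$. By Claim 1, the distinct words $\gamma(q,a)(v)$ that arise from this fibre have disjoint cylinders. Each of these cylinders has $\mu_x$-measure $\mu_y(I_v)$, so there are at most $C$ such words. Together with $r$, such a word determines $a\in D$, and then $y'=\gamma(q,a)^{-1}x$.

\smallskip
We conclude that
\[\infty=\sum_{a\in D}\Tr(Qe_{qa})=\sum_{(y',a)\in Y\times D}\Tr\big(Q_{\gamma(q,a)y'}\,e_{\ov{qa}}\big)\leq C\sum_{r\in\cU}\Tr(S^*Se_r)<\infty.\]
This contradiction ends the proof.
\end{proof}

\subsection{The decomposition}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
We have a decomposition into $G$-invariant subspaces
\[\scrH=\rho(\Lambda)\scrH_\atom\ \oplus\ \rho(\cC\setminus\Lambda)\scrH\ \oplus\ \rho(\Lambda)\scrH_\diff.\]
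The space $\scrH$ is separable and infinite-dimensional. By Lemma \ref{lem:rigid}, the middle term is therefore as described in (ii), with one ray $q_j\in I_u$ for each $u$ in a set of representatives of the orbits in $\cM$. If $\Lambda$ is empty we are done, so assume that it is not.

Let $p\in\Lambda$ with $\fK_p\neq0$. By Lemma \ref{lem:atoms} we have $p=az$ with $z$ periodic, and $a$ is non-rigid. So $p$ lies in the orbit of $\ov az$, and $\dim\fK_p=\dim\fK_z$. The same lemma gives $\sum_{z\text{ periodic}}\dim\fK_z\leq d$. Hence the sum of $\dim\fK_p$ over representatives of the orbits in $\Lambda$ is at most $|\cU|d$. Diagonalising $U_p$ in \eqref{eq:induced} gives (i).

The space $\scrH_\diff$ comes from a diffuse module of dimension at most $d$. If $m$ is generic, this module is $m$ itself by Proposition \ref{prop:generic}. Propositions \ref{prop:finite} and \ref{prop:disjoint} now give (iii), with $C_G=\max(|\cU|,4^N)$.
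\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fg}]
The first two terms of the above decomposition are sums of monomial representations, and the third is strongly Ind-mixing. The first two vanish exactly when $\Lambda=\cC$ and $\scrH_\atom=0$.
\end{proof}

\section{Modules of arbitrary dimension}\label{sec:infinite}

\subsection{Arbitrary subgroups of $F$}

\begin{proof}[Proof of Theorem \ref{thm:F}]
The group $G$ is tame by Lemma \ref{lem:tame-examples}. For a subgroup $K\subset G$ let $Z_K=\{p\in\cC_\ap:\ G_p=K\}$. These Borel sets are pairwise disjoint, and $gZ_K=Z_{gKg^{-1}}$. So we have $G$-invariant subspaces
\[\scrH_0=\scrH_\ap^\perp,\qquad\scrH_1=\bigoplus_K\rho(Z_K)\scrH,\qquad\scrH_2=\scrH_\ap\ominus\scrH_1.\]

Let $S$ be an intertwiner from $\scrH_2$ to $\Ind_H^G\theta$ with $\theta$ finite-dimensional, extended by zero. By Lemma \ref{lem:tame}(ii), the range of each $S^*E_y$ lies in $\scrH_1$. It also lies in $\scrH_2$, so $S=0$. Thus $\scrH_2$ is strongly Ind-mixing.

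The space $\scrH_0$ is the sum of the $\fK_p$ with $p$ eventually periodic, and it is described by \eqref{eq:induced}. If $m$ is finite-dimensional, then so are these spaces, and we can diagonalise the $U_p$.

It remains to describe $\scrH_1$. If $F'\subset G$, each $Z_K$ has at most one point. Then $\scrH_0\oplus\scrH_1=\scrH_\atom$ and \eqref{eq:induced} applies again.

Now let $G\subset F$, and view aperiodic rays as irrational numbers in $[0,1]$. Fix $K$ with $Z_K\neq\varnothing$, and let $L$ be its normaliser in $G$. The group $L/K$ acts freely on $Z_K$. We show that this action has a Borel fundamental domain $Z$. This is clear if $L=K$, so assume that $L\neq K$.

Take $p\in Z_K$ and let $t=\inf Lp$. This point is fixed by $L$, so it does not belong to $Lp\subset Z_K$. Thus points of $Z_K$ accumulate at $t$ from the right. Each element of $L$ is affine on a right neighbourhood of $t$. If its slope there is $1$, it fixes a point of $Z_K$ and so lies in $K$. Conversely, an element of $K$ fixes $Z_K$ pointwise and so has slope $1$ there. The slope therefore embeds $L/K$ in $2^{\Z}$, and $L/K$ is infinite cyclic. Let $g\in L$ represent a generator. It fixes no point of $Z_K$. In each component of $\{s\in[0,1]:\ gs\neq s\}$ choose a point $s$ and a half-open interval with ends $s$ and $gs$. The union of these intervals meets $Z_K$ in a fundamental domain $Z$.

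It follows that $GZ_K$ is the disjoint union of the sets $gZ$ for $g\in G/K$. By \eqref{eq:cancel}, each element of $K$ is the identity near each point of $Z$, so $K$ acts trivially on $\rho(Z)\scrH$. Hence $G$ acts on $\rho(GZ_K)\scrH$ by a multiple of $\Ind_K^G1=\Ind_{G_p}^G1$. Summing over the conjugacy classes of $K$ completes the proof.
\end{proof}

\subsection{Classification of atomic representations}

\begin{proof}[Proof of Theorem \ref{thm:classif}]
\textit{Proof of (i).} Let $\beta:\cC\to\R/\Z$ be given by binary expansion. Its fibres are singletons, except that a dyadic point has two preimages: a ray $p^+$ ending in $0^\infty$ and a ray $p^-$ ending in $1^\infty$.

We first show that the invariants determine the representation. This follows from \eqref{eq:induced} when $X=V$. When $X=F,T$, the same formula deals with the rays that are not eventually constant. These two groups permute the pairs $(p^+,p^-)$, and $X_{p^+}=X_{p^-}$. So the remaining part is the sum, over the orbits of pairs, of
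\[\Ind_{X_{p^+}}^X\big(U_{0^\infty}^{\ell_{p^+}}\oplus U_{1^\infty}^{\ell_{p^-}}\big).\]
The fixed vectors of the two unitaries together contribute a multiple of the trivial representation of $X_{p^+}$. Hence this part depends only on the stated invariants.

Conversely, let $J\subset(0,1)$ be an open interval, and consider the elements of $F$ supported in a compact subset of $J$. Their common fixed vectors form the kernel of $\rho(\beta^{-1}J)$. Indeed, these elements act trivially on that kernel. In the other direction, if $g\in F$ fixes $\xi$, then it preserves the finite measure $\langle\rho(\cdot)\xi,\xi\rangle$. A ray moved by $g$ has a neighbourhood whose translates under $g$ are pairwise disjoint, and that neighbourhood must have measure zero.

It follows that a unitary $X$-intertwiner $W$ between two P-representations intertwines the projections $\rho(\beta^{-1}J)$. It therefore intertwines the projections $\rho(\beta^{-1}(t))$ for $t\in\R/\Z$. So $W$ matches the spaces $\fK_p$ when $p$ is not eventually constant, and it matches the spaces $\fK_{p^+}\oplus\fK_{p^-}$. If $X=V$, it matches $\fK_{p^+}$ and $\fK_{p^-}$ separately, because some element of $V$ fixes $p^+$ and moves $p^-$. Whenever $W$ matches the spaces $\fK_p$, it intertwines the operators $U_p$, since $U_p$ is the restriction of $\sigma(g)$ for an element $g\in F_p$ that depends only on $p$.

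Finally, $F$ contains elements acting on $\fK_{0^\infty}\oplus\fK_{1^\infty}$ by $U_{0^\infty}\oplus1$ and by $1\oplus U_{1^\infty}$. Removing the fixed vectors of the first leaves $U^\circ_{0^\infty}$, and removing those of the second leaves $U^\circ_{1^\infty}$. Their common fixed space is $\ker(U_{0^\infty}-1)\oplus\ker(U_{1^\infty}-1)$. So $W$ preserves all the stated invariants.

\textit{Proof of (ii).} If some $U_p$ has an eigenvector, then $\sigma|_X$ contains a monomial representation by \eqref{eq:induced}. If $U_p$ contains the bilateral shift, then $p$ is eventually periodic and $\sigma|_X$ contains $\Ind_{\ker\ell_p}^X1$, where $\ell_p$ is regarded as a morphism on $X_p$.

Assume that neither happens. In particular $\fK_p=0$ for aperiodic $p$. Suppose that $\sigma|_X$ contains $\Ind_H^X\theta$ with $0<\dim\theta<\infty$. By Theorem \ref{thm:F}, this subrepresentation lies in $\scrH_\atom$. We obtain a non-zero finite-dimensional $H$-invariant subspace $\fE\subset\scrH_\atom$ with $\sigma(g)\fE\perp\fE$ for all $g\in X\setminus H$. Let $Z$ be the non-empty set of rays $q$ with $\rho(\{q\})\fE\neq0$. These rays are eventually periodic.

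For $q\in Z$, the group $H\cap X_q$ preserves the finite-dimensional space $\rho(\{q\})\fE$. No non-zero power of $U_q$ has an eigenvector, so
\begin{equation}\label{eq:slope-zero}
\ell_q(H\cap X_q)=\{0\}\quad\text{for all }q\in Z.
\end{equation}
Suppose that $Z$ contains two distinct rays $p$ and $q$. Using the copy of $F$ supported on a small cylinder around $q$, choose $g\in F_q$ that is the identity near $p$ and has $\ell_q(g)=1$. Then $\sigma(g)$ fixes the vectors of $\rho(\{p\})\fE$, which are not all orthogonal to $\fE$. So the spaces $\sigma(g^n)\fE$, $n\in\Z$, are not pairwise orthogonal. Hence $g^n\in H$ for some $n\geq1$, contradicting \eqref{eq:slope-zero}.

Thus $\fE\subset\fK_q$ for a single ray $q$. Choose $g\in F_q$ with $\ell_q(g)=1$. By \eqref{eq:slope-zero}, no non-zero power of $g$ lies in $H$. For a unit vector $\xi\in\fE$, the vectors $U_q^n\xi=\sigma(g^n)\xi$, $n\in\Z$, are then orthonormal. So $U_q$ contains the bilateral shift, a contradiction.
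\end{proof}

\subsection{Examples}

\begin{example}\label{ex:arc}
Let $U$ be multiplication by the coordinate on the $L^2$-space $\fH$ of a half of the unit circle, and let $m=(U,0,\fH)$. Then $m$ is atomic, $\fK_p=0$ unless $p$ ends in $0^\infty$, and $U_{0^\infty}=U$. This unitary has no eigenvector, and its spectrum is not the whole circle. By Theorem \ref{thm:classif}, the associated representations of $F,T,V$ are Ind-mixing.
\end{example}

The last two examples use the module $(2^{-1/2},2^{-1/2},\C)$. Here $\scrH=L^2(\cC)$ for the uniform measure, $\fH$ consists of the constant functions, $(\tau_i\xi)(z)=2^{-1/2}\xi(iz)$, and $\sigma$ is the Koopman representation.

\begin{example}\label{ex:rotations}
Let $G\subset T$ be the group of dyadic rotations. By Fourier series, $\sigma|_G$ is a direct sum of characters. So it has no non-zero strongly Ind-mixing subrepresentation. All stabilisers $G_p$ are trivial, and the regular representation of the infinite group $G$ contains no character. Hence finite generation is needed in Theorem \ref{thm:fg}, and Theorem \ref{thm:F} does not hold for all subgroups of $T$.
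\end{example}

\begin{example}\label{ex:haar}
Let $G\subset V$ be generated by the elements $x$ and $s$ given by
\[x(00)=0,\quad x(01)=10,\quad x(1)=11,\qquad s(00)=01,\quad s(01)=00,\quad s(1)=1.\]
Write $[z]\in[0,1]$ for the number with binary expansion $z$. Up to countable sets, identify $\cC$ with $[0,\infty)$ by $0z\mapsto[z]$ and $1^n0z\mapsto2^{n-1}(1+[z])$ for $n\geq1$. This preserves the measure class, so $\sigma|_G$ is the Koopman representation on $L^2[0,\infty)$. The element $x$ becomes $t\mapsto2t$, and $s$ exchanges the two halves of $[0,1)$.

For a dyadic interval $J=[j2^n,(j+1)2^n)$, with $j\geq0$ and $n\in\Z$, let $h_J$ be its Haar function. These functions form an orthonormal basis of $L^2[0,\infty)$, and $\sigma(x)$ and $\sigma(s)$ permute them up to sign. Thus $\sigma|_G$ is a direct sum of monomial representations. In particular, it has no non-zero strongly Ind-mixing subrepresentation.

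However, it contains no non-zero representation of the form $\Ind_{G_p}^G(U^{\ell_p})$. To see this, note that if $j>0$, a power of $x$ moves $J$ into $[1/2,1)$, and $s$ then lowers $j$. So every $J$ is the image of $[0,1)$ under an element of $G$ that is affine on $[0,1)$. Conjugating $s$, we find that $G$ contains the involution $s_J$ that exchanges the halves of $J$ and fixes everything else.

If $p=1^\infty$, then $G_p=G$ and all the $s_J$ act trivially in $U^{\ell_p}$. But they have no common non-zero fixed vector in $L^2[0,\infty)$, since $\sigma(s_J)h_J=-h_J$. If $p\neq1^\infty$, choose a cylinder around $p$ that corresponds to a dyadic interval $J_0$, and let $L$ be generated by the $s_J$ with $J\subset J_0$. Each Haar function has a finite $L$-orbit, so every vector has a precompact $L$-orbit. On the other hand $Lp$ is infinite, so a non-zero representation induced from $G_p$ has a unit vector with infinitely many pairwise orthogonal $L$-translates.

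The conclusion of Theorem \ref{thm:fg} therefore fails for this group and this module. We do not determine the structure of $\sigma|_G$ in general when $G$ is not tame and $m$ is not generic.
\end{example}

\end{document}
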